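\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathcal{P}_+(G)}
\newcommand{\Pm}{\mathcal{P}_-(G)}
\newcommand{\inv}{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that horocyclic products have Y-posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cobounded actions of a group $G$ on Gromov hyperbolic spaces form, up to equivalence, a partially ordered set. Caplinger proved that when $G$ acts geometrically and positively on a horocyclic product $X\bowtie Y$, this poset is shaped like the letter Y, with the two factors at its tips. We give a short, elementary proof of the full theorem. It needs no millefeuille spaces, Malcev rigidity or vertical boundary. Its main tool is the four-point inequality with basepoint at infinity.
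\end{abstract}

\maketitle

\section{Introduction}

Following Abbott--Balasubramanya--Osin \cite{ABO}, call two cobounded actions of a group $G$ on hyperbolic spaces equivalent if some quasi-isometry between the spaces is coarsely equivariant. The equivalence classes are the \textit{hyperbolic structures} on $G$. They form a poset $\mathcal H(G)$, in which an action lies above its images under coarsely equivariant, coarsely Lipschitz maps. The least element $\ast$ is the action on a point. A structure is \textit{lineal} if its boundary has two points, and \textit{quasi-parabolic} if its boundary is infinite and contains a point fixed by $G$.

This poset is known for lamplighter groups \cite{Bal}, solvable Baumslag--Solitar groups \cite{AR1}, fundamental groups of Anosov torus bundles \cite{AR2} and further abelian-by-cyclic groups \cite{ABR}. For all of them it consists of two branches, each with a greatest element, which meet at a single lineal structure just above $\ast$. Caplinger \cite{Cap} named this shape a \textit{Y-poset}. He traced it to the fact that these groups act on horocyclic products, spaces whose geometry was developed by Ferragut \cite{Fer} and Caplinger--Levitin \cite{CL}. We reprove his theorem. The terms in its statement are defined in Section \ref{sec:prelim}.

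\begin{theorem}[{\cite[Theorem 1.1]{Cap}}]
\label{thm:main}
Let $\kappa>0$, and let $X\bowtie Y$ be a horocyclic product of proper, geodesically complete $\mathrm{CAT}(-\kappa)$ spaces, metrized by an admissible monotone norm. Suppose a group $G$ acts on it geometrically and positively.
\begin{enumerate}
\item $G$ has exactly one lineal structure $L$. An element which is hyperbolic on $L$ is hyperbolic on every nontrivial hyperbolic structure.
\end{enumerate}
Fix such an element $t$. Write $\Pp$, respectively $\Pm$, for the set of nontrivial structures in which $G$ fixes the attracting, respectively repelling, point of $t$.
\begin{enumerate}
\setcounter{enumi}{1}
\item $\mathcal H(G)=\{\ast,L\}\cup\Pp\cup\Pm$, and no element of $\Pp\setminus\{L\}$ is comparable with an element of $\Pm\setminus\{L\}$.
\item Both $\Pp$ and $\Pm$ have a maximum. If $t$ increases height, these maxima are represented by actions on spaces bilipschitz to $X$ and to $Y$, respectively. Otherwise the same holds with $X$ and $Y$ exchanged.
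\end{enumerate}
\end{theorem}

The statement in \cite{Cap} also assumes that $G$ is finitely generated, which is automatic, and that the distinguished points at infinity are not isolated, which we will not need.

The only earlier proof we know is the one in \cite{Cap}. It first replaces $X$ and $Y$ by millefeuille spaces using \cite[Theorem B]{CL}, which rests on the structure theory of amenable hyperbolic groups \cite{CCMT}. For Part 1 it computes the isometry groups of these spaces, and then uses theorems of Auslander and Malcev, the amenability of $G$, and the description of lineal structures in \cite{ABO}. For Part 3 it constructs continuous maps on a new ``vertical boundary'', deduces from their dynamics that $X$ is maximal, and passes from maximal to maximum using the suprema of \cite{ABR}.

We use none of these results. Our inputs are textbook facts about hyperbolic and $\mathrm{CAT}(-\kappa)$ spaces, the Milnor--\v Svarc lemma, and the homogenization of quasimorphisms.

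\vspace{.3cm}

\noindent\textbf{Proof outline.} Seen from a point at infinity, two points of a hyperbolic space have a \textit{merging height}, and merging heights satisfy the ultrametric inequality up to an error $\delta$. We apply this inequality in two places.

In $X$ and $Y$, it shows that the translation length of $g\in G$ is at most a constant times its height change. This bound passes to every action of $G$. It forces a nontrivial hyperbolic structure $Z$ to have a fixed point at infinity, and forces the natural map $f:X\bowtie Y\to Z$ to multiply heights by a constant $\lambda\ne0$, up to bounded error. Part 1 follows.

In $Z$, we apply it to the images of two vertical lines with the same $X$-coordinate. Such lines are close at low heights. If $\lambda>0$, their images remain close as we climb, because each step gains enough height to pay for the error in the inequality. So $f$ coarsely factors through $X$, which gives Parts 2 and 3.

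\vspace{.3cm}

\noindent\textbf{Organization of the paper.} Section \ref{sec:prelim} collects the background and constructs the actions on the factors. Section \ref{sec:lineal} proves Part 1, and Section \ref{sec:max} proves Parts 2 and 3.

\section{Heights and horocyclic products}
\label{sec:prelim}

The statements in this section are known. We prove those beyond the textbook level, so that the whole argument can be read here.

\subsection{Group actions}

Actions on metric spaces are by isometries. An action is \textit{cobounded} if an orbit is coarsely dense, and \textit{geometric} if in addition $\{g: gB\cap B\neq\emptyset\}$ is finite for each bounded set $B$. The \textit{translation length} of $g$ on $Z$ is $\tau_Z(g)=\lim_n d(z,g^nz)/n$.

We say that $Z$ \textit{dominates} $Z'$, written $Z'\preceq Z$, if there are points $z\in Z$, $z'\in Z'$ and a constant $C$ with
\[ d(z',gz')\le C\,d(z,gz)+C\qquad\text{for all } g\in G. \]
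If $Z$ is cobounded, this is equivalent to the existence of a \textit{dominating map} $Z\to Z'$, meaning a coarsely equivariant, coarsely Lipschitz map: send a point near $gz$ to $gz'$. Two dominating maps $Z\to Z'$ are at bounded distance on an orbit, hence everywhere. Cobounded actions which dominate each other are equivalent \cite[Lemma 3.8]{ABO}. By the Milnor--\v Svarc lemma, a geometric action on a length space dominates every action.

\subsection{Height functions on hyperbolic spaces}

Put $(z|z')_o=\frac12(d(o,z)+d(o,z')-d(z,z'))$. A geodesic space $Z$, not necessarily proper, is \textit{hyperbolic} if for some $\delta>0$ all quadruples of points satisfy
\begin{equation}\label{eq:four}
(z|z'')_o\ge\min\{(z|z')_o,(z'|z'')_o\}-\delta .
\end{equation}
Points of $\partial Z$ are represented by sequences with $(z_i|z_j)_o\to\infty$. For two such sequences, $(z_n|z_n')_o$ tends to infinity if they represent the same point and is bounded otherwise. An isometry $g$ is \textit{hyperbolic} if $\tau_Z(g)>0$. In that case $g^{n}o$ and $g^{-n}o$ converge to distinct points $g^+$ and $g^-$, called attracting and repelling. From Gromov's classification of actions we need one fact: \textit{a group acting coboundedly on an unbounded hyperbolic space contains a hyperbolic element} (\cite{Gro}; see also \cite[Section 3]{CCMT}).

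Fix $o\in Z$, a sequence $(\xi_n)$ representing $\xi\in\partial Z$, and a nonprincipal ultrafilter $\omega$. The associated \textit{height function at $\xi$} is the $1$-Lipschitz function
\begin{equation}\label{eq:height}
b(z)=\lim_\omega\big(d(o,\xi_n)-d(z,\xi_n)\big)=2\lim_\omega\,(z|\xi_n)_o-d(o,z).
\end{equation}
The \textit{merging height} of $z$ and $z'$ is
\[ m(z,z')=\tfrac12\big(b(z)+b(z')+d(z,z')\big). \]
In a tree, this is the height at which the rays from $z$ and $z'$ to $\xi$ meet. Up to sign, it is the Gromov product based at infinity of \cite[Chapter 3]{BS}. Since $m(z,z')=\lim_\omega\big(d(o,\xi_n)-(z|z')_{\xi_n}\big)$, inequality \eqref{eq:four} with basepoint $\xi_n$ gives
\begin{equation}\label{eq:merge}
m(z,z'')\le\max\{m(z,z'),m(z',z'')\}+\delta .
\end{equation}

\begin{lemma}\label{lem:height}
Let $b$ be a height function at $\xi$, and let $z_0,z_1,\ldots\in Z$.
\begin{enumerate}
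\item If $b(z_k)\to+\infty$, then $z_k\to\xi$.
\item If an isometry $g$ fixes $\xi$, then $|b(gz)-b(go)-b(z)|\le2\delta$ for all $z$.
\item If $d(z_k,z_{k+1})$ is bounded and $b(z_k)=\mu k+O(1)$, then $d(z_0,z_k)\le|\mu|k+O(\log k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:height}, $\lim_\omega(z_k|\xi_n)_o\ge b(z_k)$.

(2) The number $b(gz)-b(go)$ is given by \eqref{eq:height} with $g\inv\xi_n$ in place of $\xi_n$. For large $n$ we have $(\xi_n|g\inv\xi_n)_o>d(o,z)$, and then $|(z|\xi_n)_o-(z|g\inv\xi_n)_o|\le\delta$ by \eqref{eq:four}.

(3) For $i<k$ we have $m(z_i,z_{i+1})\le\max\{0,\mu k\}+O(1)$. Repeated bisection using \eqref{eq:merge} gives the same bound for $m(z_0,z_k)$, increased by $\delta\lceil\log_2k\rceil$. Now use $d(z_0,z_k)=2m(z_0,z_k)-b(z_0)-b(z_k)$.
\end{proof}

We also recall Gromov's local-to-global principle \cite{Gro}.

\begin{lemma}\label{lem:local}
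If $(z_i|z_{i+2})_{z_{i+1}}\le B$ and $d(z_i,z_{i+1})\ge2B+2\delta+1$ for all $i\geq 0$, then $d(z_0,z_k)\ge k$.
\end{lemma}

\begin{proof}
It suffices to show that $(z_0|z_{i+1})_{z_i}\le B+\delta$, since this gives $d(z_0,z_{i+1})\ge d(z_0,z_i)+1$. The case $i=0$ is trivial. If the bound holds for $i$, then $(z_0|z_i)_{z_{i+1}}=d(z_i,z_{i+1})-(z_0|z_{i+1})_{z_i}>B+\delta$, so \eqref{eq:four} forces $(z_0|z_{i+2})_{z_{i+1}}\le B+\delta$.
\end{proof}

\subsection{Horocyclic products}

Let $X$ and $Y$ be proper, geodesically complete $\mathrm{CAT}(-\kappa)$ spaces; see \cite{BH} for background. Let $h_X$ and $h_Y$ be the negatives of Busemann functions at $\infty_X\in\partial X$ and $\infty_Y\in\partial Y$. Up to additive constants, these are height functions in the sense above. A \textit{vertical line} in $X$ is a geodesic $V:\R\to X$ with $V(+\infty)=\infty_X$, parameterized so that $h_X(V(s))=s$. Every point lies on one, by geodesic completeness. As $h_X$ is $1$-Lipschitz,
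\begin{equation}\label{eq:level}
d_X\big(x,V(h_X(x))\big)\le2\,d_X(x,V).
\end{equation}
Everything said about $X$ applies equally to $Y$.

\begin{lemma}\label{lem:cat}
Let $c:[0,\infty)\to X$ stay within distance $D$ of a geodesic line $V$. If $d_X(c(s),c(u))-|s-u|\to0$ as $s,u\to\infty$, then $d_X(c(s),V)\to0$.
\end{lemma}

\begin{proof}
Rescale so that $\kappa=1$. In $\mathbb H^2$, let $q$ be the point of a segment $[x,x']$ nearest to $p$, and put $r=d(p,q)$. Then $\cosh d(p,x)\ge\cosh r\cosh d(q,x)$, so $d(p,x)\ge d(q,x)+\log\cosh r$, and likewise for $x'$. Adding gives $\log\cosh d(p,[x,x'])\le(x|x')_p$. By comparison, this also holds in $X$.

Hence $c(s)$ is within $o(1)$ of a point $q_s\in[c(s/2),c(2s)]$, whose distance to both endpoints tends to infinity. Join these endpoints to their nearest points on $V$, and cut the resulting quadrilateral into two triangles, each with a side of length at most $D$. By comparison, a point on a long side of such a triangle, at distance $R$ from the short side, is within $O(e^{-R})$ of the other long side. Using this twice gives $d_X(q_s,V)\to0$.
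\end{proof}

With \eqref{eq:level}, this includes the familiar fact that any two vertical lines satisfy
\begin{equation}\label{eq:converge}
d_X(V(s),V'(s))\to0\qquad\text{as } s\to+\infty .
\end{equation}

The \textit{horocyclic product} is
\[ M=X\bowtie Y=\{(x,y)\in X\times Y : h_X(x)=-h_Y(y)\}, \]
with projections $\pi_X,\pi_Y$ and height $h(x,y)=h_X(x)$. Let $N$ be a norm on $\R^2$ which is \textit{admissible} ($N(1,1)=1$ and $N(u,v)\ge(u+v)/2$) and \textit{monotone} (nondecreasing in each of $u,v\ge0$). The metric $d$ on $M$ is the length metric induced by $N(d_X,d_Y)$.

For a vertical line $W$ in $Y$, the section $i_W(x)=(x,W(-h_X(x)))$ of $\pi_X$ is $1$-Lipschitz, by monotonicity. There are similar sections of $\pi_Y$. As in \cite[Section 3]{Fer}, it follows that
\begin{equation}\label{eq:metric}
\tfrac12(d_X+d_Y)\le d\le2(d_X+d_Y).
\end{equation}
Indeed, the lower bound comes from admissibility. To travel from $(x,y)$ to $(x',y')$, take $W$ through $y$ and go first to $i_W(x')$, at cost at most $d_X(x,x')$. Then continue in a section of $\pi_Y$, at cost at most $d_X(x,x')+d_Y(y,y')$.

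The lower bound shows that $h$ is $1$-Lipschitz. So the \textit{vertical lines} $(V\bowtie W)(s)=(V(s),W(-s))$ are geodesics of $M$. Their upward rays, taken up to finite Hausdorff distance, form the \textit{upper boundary} of $M$, and their downward rays form the \textit{lower boundary}. An action is \textit{positive} if it preserves each of these two sets.

\subsection{The actions on the factors}

The next proposition is a weak form of \cite[Theorem C]{CL}. This form has a short direct proof.

\begin{proposition}\label{prop:factors}
Let $G$ act positively on $M$.
\begin{enumerate}
\item There is a homomorphism $\chi:G\to\R$, the \emph{height change}, with $h(gp)=h(p)+\chi(g)$ for all $p\in M$.
\item $G$ acts on the sets $X$ and $Y$ so that $\pi_X$ and $\pi_Y$ are equivariant. These actions preserve geodesic metrics bilipschitz to $d_X$ and $d_Y$, and they fix $\infty_X$ and $\infty_Y$.
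\end{enumerate}
\end{proposition}

\begin{proof}
Let $g\in G$, and let $\sigma=(\sigma_X,\sigma_Y)$ be the image under $g$ of a vertical line. We first show that $\sigma$ is a vertical line, up to a shift of parameter. By positivity, $\sigma(s)$ stays at bounded distance from some $(V\bowtie W')(s)$ for $s\le0$, and from some $(V'\bowtie W)(s)$ for $s\ge0$. By \eqref{eq:converge} and \eqref{eq:metric}, it stays at bounded distance from $\eta(s)=(V\bowtie W)(s)$ for all $s$. So the nondecreasing function $e(s)=s-h(\sigma(s))$ is bounded, and has limits at $\pm\infty$.

For $s<u$, the distances $d_X(\sigma_X(s),\sigma_X(u))$ and $d_Y(\sigma_Y(s),\sigma_Y(u))$ sum to at most $2(u-s)$. Each is at least $h(\sigma(u))-h(\sigma(s))$. Hence each differs from $u-s$ by at most $e(u)-e(s)$. Lemma \ref{lem:cat} therefore applies to both ends of $\sigma_X$ and $\sigma_Y$. With \eqref{eq:level} and \eqref{eq:metric}, it gives $d\big(\sigma(s),\eta(h(\sigma(s)))\big)\to0$ as $s\to\pm\infty$. Thus, as $s\to+\infty$,
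\[ 2s=d(\sigma(-s),\sigma(s))=h(\sigma(s))-h(\sigma(-s))+o(1)=2s-\big(e(s)-e(-s)\big)+o(1). \]
So $e$ is constant, and $\sigma_X$ and $\sigma_Y$ are geodesics. Their distances to $V$ and $W$ are convex functions tending to $0$ at both ends, and hence vanish. This proves the claim.

The Lipschitz function $p\mapsto h(gp)-h(p)$ is therefore constant on each vertical line. For any $V,V',W,W'$, consecutive lines in the list $V\bowtie W$, $V'\bowtie W$, $V'\bowtie W'$ come arbitrarily close to each other, by \eqref{eq:converge}. So the function is constant on $M$, which proves (1).

Points $(x,y)$ and $(x,y')$ lie on vertical lines $V\bowtie W$ and $V\bowtie W'$, which converge to each other downwards. So do their images under $g$. The $X$-coordinates of these images then converge at both ends, and coincide by convexity. Thus $G$ permutes the fibers of $\pi_X$, and acts on $X$ by the $2$-Lipschitz maps $\pi_X\circ g\circ i_W$. The invariant metric $\sup_gd_X(gx,gx')$ lies between $d_X$ and $2d_X$. So does its induced length metric, which is geodesic by the Hopf--Rinow theorem. The action permutes the upward vertical rays of $X$, so it fixes $\infty_X$. The same argument applies to $Y$.
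\end{proof}

Write $X'$ and $Y'$ for the factors with these invariant metrics. By quasi-isometry invariance, they are hyperbolic and have the same boundaries as $X$ and $Y$.

\section{Uniqueness of the lineal structure}
\label{sec:lineal}

From now on, $G$ acts geometrically and positively on $M$. Let $L$ be the line $\R$, on which $g$ translates by $\chi(g)$. The maps $\pi_X$, $\pi_Y$ and $h$ are equivariant Lipschitz surjections, so the actions on $X'$, $Y'$ and $L$ are cobounded. In particular $\chi\neq0$ and $L$ is a lineal structure. An element $t$ is hyperbolic on $L$ exactly when $\chi(t)\ne0$. Fix such a $t$. After exchanging $X$ and $Y$ if necessary, we have $\chi(t)>0$.

\begin{proposition}\label{prop:slope}
Let $Z$ be a nontrivial hyperbolic structure on $G$. Then $G$ fixes a point of $\partial Z$. If $b$ is a height function at any such point $\xi$, there is $\lambda\ne0$ such that, uniformly in $g\in G$,
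\[ b(go)=\lambda\chi(g)+O(1). \]
Consequently $L\preceq Z$, the element $t$ is hyperbolic on $Z$, and $\xi=t^+$ if $\lambda>0$, while $\xi=t^-$ if $\lambda<0$.
\end{proposition}

Before proving this, we deduce the first part of the theorem.

\begin{proof}[Proof of Part 1 of Theorem \ref{thm:main}]
Given the proposition, it remains to show that a lineal structure $Z$ satisfies $Z\preceq L$. The group fixes one of the two points of $\partial Z$, and hence both. Let $b_1$ and $b_2$ be height functions at these points. The sequences defining them have bounded Gromov products with each other, so \eqref{eq:four} and \eqref{eq:height} show that $\min_i\big(d(o,z)+b_i(z)\big)$ is bounded on $Z$. Therefore $d(o,go)\le\max_i|b_i(go)|+O(1)\le C|\chi(g)|+C$ for some $C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:slope}} There are three steps.

\vspace{.2cm}

\noindent\textbf{Step 1.} \textit{There is $C$ with $\tau_Z(g)\le C|\chi(g)|$ for all $g\in G$.}

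Fix $p\in M$ and write $g^np=(x_n,y_n)$. The sequences $(x_n)$ and $(y_n)$ take bounded steps, and their heights are $\pm n\chi(g)+O(1)$. Lemma \ref{lem:height}(3) in $X$ and in $Y$, together with \eqref{eq:metric}, gives
\[ d(p,g^np)\le4n|\chi(g)|+O(\log n). \]
So $\tau_M\le4|\chi|$. The claim follows because $M$ dominates $Z$.

\vspace{.2cm}

\noindent\textbf{Step 2.} \textit{$G$ fixes a point of $\partial Z$.}

This is the usual ping-pong argument. Let $a\in G$ be hyperbolic on $Z$, and suppose some $g\in G$ fixes neither $a^+$ nor $a^-$. Then $c=ga\inv g\inv$ has $c^+=ga^-\ne a^-$ and $c^-=ga^+\ne a^+$. So $(a^{-n}o|c^no)_o$ and $(c^{-n}o|a^no)_o$ are bounded in $n$. For large $n$, Lemma \ref{lem:local} therefore applies to the sequence
\[ o,\quad a^no,\quad a^nc^no,\quad a^nc^na^no,\quad\ldots \]
and shows that $\tau_Z(a^nc^n)>0$. Since $\chi(a^nc^n)=0$, this contradicts Step 1. Hence $G$ is the union of the stabilizers of $a^+$ and $a^-$. No group is a union of two proper subgroups, so $G$ fixes one of these points.

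\vspace{.2cm}

\noindent\textbf{Step 3.} \textit{Heights in $Z$ are proportional to $\chi$.}

By Lemma \ref{lem:height}(2), the function $q(g)=b(go)$ satisfies $|q(gg')-q(g)-q(g')|\le2\delta$. Its homogenization $\beta(g)=\lim_nq(g^n)/n$ is the Busemann quasicharacter of \cite{Man} and \cite{CCMT}. As for any quasimorphism, $\beta-q$ is bounded and $\beta(g^k)=k\beta(g)$ for $k\in\Z$. Since $b$ is $1$-Lipschitz, Step 1 gives $|\beta|\le\tau_Z\le C|\chi|$.

Put $\lambda=\beta(t)/\chi(t)$. Any $g\in G$ can be written as $t^kr$ with $k\in\Z$ and $0\le\chi(r)<\chi(t)$. Then $|\beta(r)|\le C\chi(t)$, so
\[ q(g)=k\beta(t)+\beta(r)+O(1)=\lambda\chi(g)+O(1). \]
If $\lambda$ were $0$, then $b(a^no)$ would be bounded, and Lemma \ref{lem:height}(3) would give $\tau_Z(a)=0$. So $\lambda\ne0$.

Finally, $d(o,go)\ge|b(go)|\ge|\lambda\chi(g)|-O(1)$. Thus $L\preceq Z$, and $t$ is hyperbolic on $Z$. By Lemma \ref{lem:height}(1), $t^no\to\xi$ if $\lambda>0$, and $t^{-n}o\to\xi$ if $\lambda<0$. \qed

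\section{The two maximum elements}
\label{sec:max}

The rest of the theorem comes from the following lemma, which involves no group. It is a relative of the fact that height-respecting quasi-isometries of Sol and similar spaces are close to product maps \cite{FM}, \cite{EFW}. It takes the place of the factorization of boundary maps in \cite[Section 4]{Cap}.

\begin{lemma}\label{lem:ladder}
Let $Z$ be a hyperbolic space with a height function $b$, and let $A,\lambda>0$. Suppose $f:M\to Z$ satisfies
\[ d(f(p),f(p'))\le A\,d(p,p')+A\qquad\text{and}\qquad|b(f(p))-\lambda h(p)|\le A \]
for all $p,p'\in M$. Then $f$ maps the fibers of $\pi_X$ to sets of uniformly bounded diameter.
\end{lemma}

\begin{proof}
Put $T=2\delta/\lambda$ and $K=A+(AT+A)/2$. By the definition of $m$,
\begin{equation}\label{eq:step}
m(f(p),f(p'))\le\lambda s+K\qquad\text{whenever } d(p,p')\le T \text{ and } h(p),h(p')\le s .
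\end{equation}
Two points in a fiber of $\pi_X$ lie at the same height on vertical lines $\gamma=V\bowtie W$ and $\gamma'=V\bowtie W'$. Set
\[ z_s=f(\gamma(s)),\qquad z_s'=f(\gamma'(s)),\qquad u(s)=m(z_s,z_s')-\lambda s. \]
By \eqref{eq:converge} in $Y$, we have $d(\gamma(s),\gamma'(s))\le T$ for all sufficiently negative $s$. For these $s$, \eqref{eq:step} gives $u(s)\le K$.

For arbitrary $s$, apply \eqref{eq:merge} twice along the chain $z_s,\ z_{s-T},\ z'_{s-T},\ z'_s$, and bound the first and last links by \eqref{eq:step}. The result is
\[ u(s)\le\max\{K,\ u(s-T)-\lambda T\}+2\delta=\max\{K+2\delta,\ u(s-T)\}. \]
By induction, $u(s)\le K+2\delta$ for every $s$. Hence $d(z_s,z_s')\le2u(s)+2A\le2(K+2\delta+A)$.
\end{proof}

\begin{proof}[Proof of Part 3 of Theorem \ref{thm:main}]
Since $h_X(t^nx)\to+\infty$, Lemma \ref{lem:height}(1) gives $t^nx\to\infty_X$. This point is fixed by $G$, so $X'\in\Pp$.

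Let $Z\in\Pp$, let $b$ be a height function at $t^+\in\partial Z$, and let $f:M\to Z$ be a dominating map. By Proposition \ref{prop:slope}, there is $\lambda>0$ such that $b\circ f-\lambda h$ is bounded on an orbit, and hence on $M$. Fix a vertical line $W$ in $Y$. By Lemma \ref{lem:ladder}, $f$ is at bounded distance from $f\circ i_W\circ\pi_X$. So for a fixed $p=(x,y)$,
\[ d\big(f(p),gf(p)\big)\le d\big(f(i_W(x)),f(i_W(gx))\big)+O(1)\le A\,d_X(x,gx)+O(1). \]
Thus $Z\preceq X'$, and $X'$ is the maximum of $\Pp$. Exchanging $X$ with $Y$ and $t$ with $t\inv$ shows that $Y'$ is the maximum of $\Pm$.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{thm:main}]
By Proposition \ref{prop:slope}, every nontrivial structure lies in $\Pp\cup\Pm$ and dominates $L$. Suppose an element of $\Pp$ is comparable with an element of $\Pm$, and let $Z$ be the smaller of the two. It suffices to show that $Z\preceq L$.

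By Part 3, both $X'$ and $Y'$ dominate $Z$. A dominating map $f:M\to Z$ is unique up to bounded distance, so up to bounded distance it factors through each of $\pi_X$ and $\pi_Y$. Fix a vertical line $\eta=V\bowtie W$. For $(x,y)\in M$ of height $s$, the points
\[ f(x,y),\qquad f(x,W(-s)),\qquad f(V(s),W(-s)) \]
are then uniformly close. So $f$ is at bounded distance from $f\circ\eta\circ h$. As $f\circ\eta$ is coarsely Lipschitz, we get $d(f(p),gf(p))\le C|\chi(g)|+C$ for some $C$. That is, $Z\preceq L$.
\end{proof}

\end{document}
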